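# Temporal Exploration via Weisfeiler–Leman Colorings and Perfect Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a connected temporal graph, the edge set may change at every time step but always forms a connected graph. Kammer, Kiefer, and Meintrup recently proved that such a graph with $n$ vertices and $q$ fibers in its $2$-dimensional Weisfeiler–Leman ($2$-WL) coloring can be explored in $O(qn\log^3 n)$ time steps, by a walk computable in deterministic polynomial time. They analyze a randomized recursion and then derandomize it.

We give a short proof that uses no randomness. We build one walk from every vertex of a fiber simultaneously and join two such families of walks along a perfect matching. König's theorem and a double count yield a matching that joins walks with little overlap. Their $O(n\log^3 n)$ bound for temporal rendezvous follows as well.

As a by-product, the same construction explores connected temporal graphs whose snapshots have maximum degree $\Delta$ in $O(\Delta n\log^3 n)$ time steps.

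## 1 Introduction

A *temporal graph* $\mathcal G=(G_1,\dots,G_L)$ with *lifetime* $L$ consists of graphs $G_t$, its *snapshots*, that share a set $V$ of $n\ge2$ vertices. It is *connected* if all snapshots are. An agent that knows $\mathcal G$ may, in step $t$, wait or cross one edge of $G_t$. In the *Temporal Exploration Problem* (TEXP) of Michail and Spirakis [7], the agent has to visit every vertex. On connected temporal graphs this takes $\Theta(n^2)$ time steps in the worst case [4].

Symmetry makes exploration faster. Dogeas, Erlebach, Kammer, Meintrup, and Moses Jr. [3] obtained $O(rn^{1+\varepsilon})$ time steps for every fixed $\varepsilon>0$, where $r$ is the number of automorphism orbits. Kammer, Kiefer, and Meintrup [5] improved this to $O(qn\log^3 n)$, where $q\le r$ is the number of $2$-WL fibers, and gave a deterministic polynomial-time algorithm. They also note lower bounds of $\Omega(n\log n)$ for constant $q$ and $\Omega(qn)$ in general. We know of no other proof of their upper bound.

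The *$2$-WL algorithm* [9] colors the ordered pairs of vertices. The initial color of $(u,v)$ records whether $u=v$ and which snapshots contain the edge $\{u,v\}$. Each round appends to the current color $\chi(u,v)$ the multiset
$$\mu(u,v)=\{\!\{(\chi(u,w),\chi(w,v))\mid w\in V\}\!\}.$$
The algorithm stops, after polynomial time, when no color class splits. From now on, $\chi$ is the final coloring. Vertices $u$ and $v$ lie in the same *fiber* if $\chi(u,u)=\chi(v,v)$.

### 1.1 Our Contribution

We give a simpler proof of the main theorem of [5]. As there, the lifetime is always assumed to be long enough for the walks we construct.

**Theorem 1.1** ([5]). *A connected temporal graph with $n$ vertices and $q$ fibers has a temporal walk that visits every vertex and spans $O(qn\log^3 n)$ time steps. Such a walk can be found in deterministic polynomial time.*

We explore one fiber at a time. The next statement slightly sharpens the single-fiber bound of [5], which has an additional term $n\log^2 n$.

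**Theorem 1.2.** *Let $S$ be a fiber of a connected temporal graph with $q$ fibers. From any start vertex and start time, all of $S$ can be visited within $O(q|S|\log^3(2|S|))$ time steps, by a walk found in deterministic polynomial time.*

In the *Temporal Rendezvous Problem* (TRP) [3], two agents with possibly different programs have to meet. Both know $\mathcal G$, but they cannot communicate and have no common vertex labels.

**Corollary 1.3** ([5]). *On connected temporal graphs, agents with polynomial computation time can solve TRP in $O(n\log^3 n)$ time steps.*

The proof isolates a property of reachability that also holds in some graphs without symmetry. This gives a further result, which is not needed for the three above.

**Theorem 1.4.** *A connected temporal graph whose snapshots have maximum degree at most $\Delta$ can be explored in $O(\Delta n\log^3 n)$ time steps, by a walk found in deterministic polynomial time.*

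To our knowledge, the best previous bound for this class is $O(n^{3/2}\sqrt{\Delta\log n})$, due to Bastide et al. [1]. Carnevale [2] proved a lower bound of $\Omega(\Delta n(1+\log(n/\Delta)))$ and asked about the polynomial gap between the two.

Section 2 explains the idea and its relation to earlier work. Sections 3–5 prove Theorems 1.1 and 1.2 and Corollary 1.3, with König's theorem as the only outside tool. Section 6 proves Theorem 1.4.

## 2 Technical Overview

Let $D$ be the unvisited part of a fiber $S$. We want a short walk that visits an $\Omega(1/\log|S|)$ fraction of $D$. Both [3] and [5] construct such partial explorations by divide and conquer: a left walk, a short connecting walk, and a right walk. The difficulty is to keep the two halves from visiting the same vertices.

In [3], an automorphism moves the right half to a good position. Fibers provide no such maps, so in [5] the right half starts at a random reachable vertex. That proof tracks three families of doubly stochastic matrices and bounds the expected collisions between all pairs of leaves of the recursion tree. It then derandomizes by conditional expectations, using matrices indexed by pairs of vertices.

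We let each recursive call return $|S|$ walks, one starting and one ending at each vertex of $S$. The two halves can then be built separately, and it only remains to pair left walks with right walks. The feasible pairs form a regular bipartite graph, which splits into perfect matchings. If every vertex is counted for at most $m$ walks on each side, the overlaps of *all* pairs sum to at most $m^2|D|$. So one of the matchings has small overlap. Joining along it again gives one walk starting and one ending at each vertex, and the induction continues.

The phases, the shape of the recursion, and the growth of reachable sets in Lemma 4.2 go back to [3]. From [5] we take the regularity in Lemma 4.1 and the choice of connecting intervals that offer logarithmically more start vertices than one half visits. We prove everything we use from these papers. The new ingredients are the invariant and the matching step of Section 5. Placing a walker on every vertex and averaging at the end is an old device, familiar from Friedgut's argument for increasing trails (see [10]).

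## 3 Preliminaries

A *temporal walk* from time $t$ to time $t'\ge t$ is a sequence $v_t,\dots,v_{t'}$ such that, for $t<i\le t'$, either $v_{i-1}=v_i$ or $\{v_{i-1},v_i\}$ is an edge of $G_i$. It *spans* $t'-t$ time steps. Let $R_{t,t'}$ be the set of pairs $(u,v)$ such that some temporal walk leads from $u$ at time $t$ to $v$ at time $t'$, and let $R_{t,t'}(u)=\{v\mid(u,v)\in R_{t,t'}\}$. A scan of the snapshots computes this relation, with a walk for each pair, in polynomial time.

Since walks may wait, $R_{t,t'}$ only grows when the interval is enlarged. Since a connected snapshot has an edge leaving every nonempty proper subset of $V$, we have the standard fact [4] that
$$R_{t,i}(u)\neq V\quad\Longrightarrow\quad R_{t,i}(u)\subsetneq R_{t,i+1}(u).\tag{1}$$

For $P,Q\subseteq V$, let $H_{t,t'}(P,Q)$ be the bipartite graph between a copy of $P$ and a copy of $Q$ with edge set $R_{t,t'}\cap(P\times Q)$. A bipartite graph is *biregular* if the degree is constant on each side.

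**König's theorem** [6]. *The edges of a $d$-regular bipartite graph can be partitioned into $d$ perfect matchings.*

Removing one perfect matching at a time finds such a partition in polynomial time.

## 4 The Connection Between 2-WL and Perfect Matchings

In this section and the next, $\mathcal G$ is a connected temporal graph with $q$ fibers. Because $\chi$ is the final coloring, $\chi(u,v)$ determines both the initial color of $(u,v)$ and the multiset $\mu(u,v)$.

**Lemma 4.1.** *For all fibers $P,Q$ and times $t\le t'$, the graph $H_{t,t'}(P,Q)$ is biregular.*

*Proof.* Call a relation on $V$ *invariant* if it is a union of color classes. The composition of two invariant relations is invariant, since $\mu(u,v)$ tells whether $(u,v)$ belongs to it. The relations $R_{t,t}$ and $R_{i-1,i}$ are determined by the initial colors, so they are invariant, and hence so is $R_{t,t'}$. The relations $\{(u,u)\mid u\in P\}$ and $\{(v,v)\mid v\in Q\}$ are color classes. Composing with them shows that $R_{t,t'}\cap(P\times Q)$ is invariant.

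Finally, the out-degree and in-degree of a vertex $u$ in an invariant relation can be read off $\mu(u,u)$. They therefore depend only on the fiber of $u$. ∎

**Lemma 4.2.** *For every fiber $S$, vertex $u\in V$, time $t$, and integer $0\le h\le|S|$, we have $|R_{t,t+2qh}(u)\cap S|\ge h$.*

*Proof.* Put $X_i=R_{t,i}(u)$. The *density* of a fiber $P$ at time $i$ is $|X_i\cap P|/|P|$; it never decreases. It suffices to show that if $S$ has density $\rho<1$ at some time, then its density exceeds $\rho$ after $2q$ more steps.

Give each fiber the *status* low, level, or high according to whether its density is less than, equal to, or greater than $\rho$. We claim that if $S$ is level at time $i$, then the status of some fiber rises in step $i+1$.

If all fibers are level, then $X_i\ne V$. By (1), some fiber gains a vertex and becomes high.

Otherwise, the connected graph $G_{i+1}$ has an edge between fibers $P$ and $Q$ such that $P$ has higher status than $Q$. By Lemma 4.1, $H_{i,i+1}(P,Q)$ has degrees $a\ge1$ on $P$ and $b\ge1$ on $Q$, with $a|P|=b|Q|$. Its edges at $X_i\cap P$ all end in $X_{i+1}\cap Q$, so
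$$a\,|X_i\cap P|\le b\,|X_{i+1}\cap Q|.$$
Dividing by $a|P|=b|Q|$ shows that $Q$ attains at least the density that $P$ had. Thus the status of $Q$ rises, which proves the claim.

The fibers other than $S$ can rise at most $2(q-1)$ times in total, so $S$ becomes high within $2q$ steps. ∎

**Corollary 4.3.** *For every fiber $S$, time $t$, and integer $1\le h\le|S|$, the graph $H_{t,t+2qh}(S,S)$ contains $h$ edge-disjoint perfect matchings, which can be found in polynomial time.*

*Proof.* The graph is biregular and its sides have equal size, so it is regular. Its degree is at least $h$ by Lemma 4.2. Apply König's theorem. ∎

## 5 Temporal Exploration via Perfect Matchings

Fix a fiber $S$ and put $s=|S|$. Let $K$ be the largest integer with $K2^{K-1}\le s$. Then
$$1\le K\le\log_2(2s)\qquad\text{and}\qquad s<(K+1)2^K\le K2^{K+1}.\tag{2}$$

### 5.1 Outline of the Procedure

Let $D\subseteq S$. A *fleet* is a family of $s$ temporal walks over a common time interval such that every vertex of $S$ is the first vertex of exactly one walk and the last vertex of exactly one walk. Each walk carries a set of *marks*, which are vertices of $D$ that it visits. The *value* of the fleet is the sum of the sizes of these $s$ sets.

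For $0\le k\le K$, the procedure $\mathrm{Build}(t,k)$ returns a fleet from time $t$ to time $t+T_k$, where $T_k=qKk2^k$.

$\mathrm{Build}(t,0)$ returns, for each $u\in S$, the walk consisting of $u$ at time $t$, with marks $\{u\}\cap D$.

$\mathrm{Build}(t,k+1)$ sets $h=K2^k$, $t_1=t+T_k$, and $t_2=t_1+2qh$, and proceeds as follows. Note that $h\le s$ because $k<K$.

1. Compute the left fleet $\mathrm{Build}(t,k)$ and the right fleet $\mathrm{Build}(t_2,k)$. Let $A_u$ be the set of marks of the left walk that ends at $u$, and $B_v$ that of the right walk that starts at $v$.
2. Find $h$ edge-disjoint perfect matchings in $H_{t_1,t_2}(S,S)$ by Corollary 4.3. Among them, choose a matching $M$ of least *overlap* $\sum_{(u,v)\in M}|A_u\cap B_v|$.
3. For each $(u,v)\in M$, concatenate the left walk ending at $u$, a walk from $u$ at time $t_1$ to $v$ at time $t_2$, and the right walk starting at $v$. Give the result the marks $A_u\cup B_v$.

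The output is a fleet because $M$ is a perfect matching, and it spans $2T_k+2qh=T_{k+1}$ time steps. The call $\mathrm{Build}(t,K)$ performs $2^K-1<2s$ merges, so it runs in polynomial time.

### 5.2 Analysis of the Procedure

**Lemma 5.1.** *In the fleet $\mathrm{Build}(t,k)$, each vertex is a mark of at most $2^k$ walks, and the value is at least $\bigl(1-\frac{k}{2K}\bigr)2^k|D|$.*

*Proof.* Both statements hold for $k=0$. Consider the merge from $k$ to $k+1$. Each left walk and each right walk is used once, so a vertex is a mark of at most $2^k+2^k$ of the new walks. Counting by vertices of $D$ gives
$$\sum_{(u,v)\in S\times S}|A_u\cap B_v|=\sum_{x\in D}|\{u\mid x\in A_u\}|\cdot|\{v\mid x\in B_v\}|\le4^k|D|.$$
The $h$ matchings are edge-disjoint, so the overlap of $M$ is at most $4^k|D|/h=2^k|D|/K$. The new value is the sum of the two old values minus this overlap. It is therefore at least
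$$2\Bigl(1-\frac{k}{2K}\Bigr)2^k|D|-\frac{2^k|D|}{K}=\Bigl(1-\frac{k+1}{2K}\Bigr)2^{k+1}|D|.\qquad∎$$

### 5.3 Putting It All Together

*Proof of Theorem 1.2.* We proceed in phases. Suppose the agent is at some vertex at time $t$, and let $D\neq\emptyset$ be the unvisited part of $S$.

Compute $\mathrm{Build}(t+2qs,K)$. By Lemma 5.1, its value is at least $2^{K-1}|D|$. By (2), one of its $s$ walks thus has at least
$$\frac{2^{K-1}|D|}{s}\ge\frac{|D|}{4K}$$
marks. By Lemma 4.2 with $h=s$, the agent can be at the first vertex of this walk at time $t+2qs$. It goes there and follows the walk. Since $T_K=qK^22^K\le2qKs$, the phase takes at most $4qKs$ time steps.

After $p$ phases, at most $s\,e^{-p/(4K)}$ vertices of $S$ are unvisited. Hence at most $4K\ln s+1$ phases are needed. Each is computed in polynomial time, and together they take at most $4qKs(4K\ln s+1)=O(qs\log^3(2s))$ time steps. ∎

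*Proof of Theorem 1.1.* Compute the fibers and apply Theorem 1.2 to each in turn, starting where the previous walk ended. The fiber sizes sum to $n$, so the total is $O(qn\log^3n)$ time steps. ∎

*Proof of Corollary 1.3.* We use the strategy of [3, 5]. Both agents run $2$-WL and rename the colors in every round by lexicographic rank, so the names do not depend on vertex labels. They select the same smallest fiber $S$, breaking ties by color. Then $q|S|\le n$.

The first agent enters $S$ within $2q$ steps (Lemma 4.2) and stays where it is. The second waits $2q$ steps and then explores $S$ by Theorem 1.2. They meet within $O(n\log^3n)$ time steps. ∎

## 6 Temporal Exploration with Bounded Degree

This section is needed only for Theorem 1.4. We show that bounded degree gives an analogue of Corollary 4.3 on the whole vertex set. The recording argument in the proof is due to Bastide et al. [1], who use it to find one pair of vertices in a given set such that the first reaches the second. We use it to verify a cut condition.

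**Lemma 6.1.** *Let $\mathcal G$ be connected, with snapshots of maximum degree at most $\Delta$. For every time $t$ and integer $1\le h\le n$, the graph $H_{t,t+12\Delta h}(V,V)$ contains $h$ edge-disjoint perfect matchings, which can be found in polynomial time.*

*Proof.* Put $t'=t+12\Delta h$, and write $x\to y$ for $(x,y)\in R_{t,t'}$. If $h>n/4$, the graph is complete bipartite by (1). So assume $h\le n/4$.

By König's theorem, it suffices to find an $h$-regular spanning subgraph. Give the edges capacity $1$, and attach a source to the left side and a sink to the right side by edges of capacity $h$. By the max-flow min-cut theorem, an integral maximum flow yields the subgraph provided that
$$e(X,Y)\ge h(|X|+|Y|-n)\qquad\text{for all }X,Y\subseteq V,$$
where $e(X,Y)=|R_{t,t'}\cap(X\times Y)|$. (This is Ore's criterion; see [8].) Fix $X,Y$ with $|X|+|Y|>n$, and let $N=V\setminus(X\cup Y)$. Then $|X|+|Y|-n=|X\cap Y|-|N|$.

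Call $z\in X\cap Y$ *poor* if $z\to y$ holds for fewer than $2h$ vertices $y\in Y$, and $x\to z$ holds for fewer than $2h$ vertices $x\in X$. Let $p$ be the number of poor vertices. Every other vertex of $X\cap Y$ has a copy incident with at least $2h$ of the edges counted by $e(X,Y)$. Each edge has two ends, so $e(X,Y)\ge h(|X\cap Y|-p)$. It remains to show that $p\le|N|$.

For a poor vertex $z$ and a step $t<i\le t'$, let
$$I=\{y\mid(z,y)\in R_{t,i-1}\text{ and }(y,z)\in R_{i,t'}\}.$$
We have $z\in I$. Also $I\ne V$, because $z$ is poor and $\max\{|X|,|Y|\}>n/2\ge2h$. Choose an edge $\{y,w\}$ of $G_i$ with $y\in I$ and $w\notin I$, and say that $z$ *records $w$ via $y$* in step $i$. Then
$$(z,w)\in R_{t,i}\qquad\text{and}\qquad(w,z)\in R_{i-1,t'}.\tag{3}$$

*Each poor vertex $z$ records at least $2\Delta h$ vertices of $N$.* Since $w\notin I$, step $i$ is either the earliest step satisfying the first condition of (3) or the latest step satisfying the second. So $z$ records no vertex more than twice, and hence records at least $6\Delta h$ distinct vertices. Each such vertex $w$ satisfies $z\to w$ and $w\to z$, so fewer than $4h$ of them lie in $X\cup Y$.

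*Each vertex $w$ is recorded by at most $2\Delta h$ poor vertices.* Number the neighbors of $w$ in each snapshot, and fix $j\le\Delta$. Consider the poor vertices that, in some step, record $w$ via its $j$-th neighbor. Let $z$ be one that does so earliest, in step $i$ via $y$, and let $z'$ do so in step $i'\ge i$. If $i'>i$, then (3) gives $z\to z'$ by a walk through $w$. If $i'=i$, then $z'$ also uses $y$, and $z\to z'$ by a walk through $y$. All these vertices $z'$ lie in $Y$ and $z$ is poor, so there are fewer than $2h$ of them. Now sum over $j$.

Double counting gives $2\Delta h\,p\le2\Delta h\,|N|$, as required. ∎

*Proof of Theorem 1.4.* The proof of Theorem 1.2 uses only two facts about $S$ and $q$: Corollary 4.3, and that every vertex reaches all of $S$ within $2q|S|$ steps. By Lemma 6.1 and (1), both hold with $V$ in place of $S$ and $6\Delta$ in place of $q$. ∎

## 7 Conclusion

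A vertex set can be explored quickly if its reachability graph over every interval contains a number of edge-disjoint perfect matchings proportional to the length of the interval, until it becomes complete. For $2$-WL fibers, these matchings come directly from regularity, and no random walk has to be analyzed or derandomized.

For constant $q$ or constant $\Delta$, a factor of $\log^2n$ still separates the upper and lower bounds. Another open question, raised in [5], is how much of Theorem 1.1 survives when $2$-WL is replaced by $1$-WL.
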